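# INEQUIVALENCE OF ENSEMBLES IN A SHORT RANGE SYSTEM WITH STRICTLY CONCAVE ENTROPY

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We construct a translation invariant Hamiltonian of finite range on the cubic lattice for which the canonical, intermediate and microcanonical ensembles give different values to a single site observable in the thermodynamic limit. The difference occurs at almost every sufficiently low temperature, along a sequence of periodic boxes that depends on the temperature. Yet the entropy is differentiable and strictly concave, and all the ensembles have the same energy and entropy per site. For suitable parameters the microcanonical ensemble occupies, at all but an arbitrarily small fraction of the energies in a given range, phases that the canonical ensemble avoids at every temperature in that range. An explicit formula describes the passage from one ensemble to the other.

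## I. INTRODUCTION

A system of $N$ sites with Hamiltonian $H$ may be described by the microcanonical density

$$\rho\propto 1\ \text{ if } |H-E|\le\Delta,\qquad \rho=0\ \text{ otherwise},\tag{1}$$

or by the canonical density

$$\rho\propto\exp[-\beta H].\tag{2}$$

Between them lies the Gaussian ensemble of Hetherington [1],

$$\rho\propto\exp[-\beta' H-(\gamma/N)H^2].\tag{3}$$

Venkataraman [2] obtained Eq. (3) and its analogues of higher degree from information theory, and argued that at low temperatures they may disagree even in the thermodynamic limit. That argument is heuristic. It also compares the ensembles at $\beta'=\beta$, where the quadratic term already shifts the energy. The stronger question is whether they can disagree at the same energy per site.

For long range systems they can, when the entropy is not concave [3,4], and the same is true of Eq. (3) unless $\gamma$ is large enough to restore concavity [5]. Conversely, Touchette [6] proved that a concave entropy implies equivalence of the thermodynamic functions, of the sets of equilibrium macrostates, and of the measures in the sense of relative entropy per site. Short range systems have a concave entropy [7] and their microcanonical limits are Gibbs states [8–10], so local observables agree when the Gibbs state is unique. The known short range exceptions of which we are aware are of two kinds. One is phase separation at a first order transition [11], which is confined to the transition temperature. The other is an arithmetic effect on exact energy shells, which disappears for a window of fixed width [12].

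The equivalence theorems do not say which of several coexisting phases is occupied, and Section II D of [6] expressly sets this matter aside. We show that the choice can depend on the ensemble throughout a range of temperatures, with finite range forces, no latent heat, and energy windows much wider than $\sqrt N$. To our knowledge this is the first such example.

We use the familiar fact that a helix in a finite sample changes its number of turns in steps [13,14]. The new elements are a local variable that records this number modulo $q$, and the dependence of the selected number on the ensemble.

Section II defines the model and states the result. In section III we identify the winding numbers and the defects, and in section IV we bound the fluctuations of the defects. Section V evaluates the thermodynamic quantities. In section VI we find the phase selected by each ensemble. Section VII concludes, and two auxiliary facts are proved in the appendix.

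## II. THE MODEL AND ITS ENSEMBLES

Fix an integer $q\ge2$ and numbers $\kappa,b,J>0$. The lattice is the periodic cube of side $L$, with $N=L^3$ sites, and $L\to\infty$ through integers prime to $q$. Each site carries an angle $\theta_x\in[0,q)$, a real coordinate $r_x$, and three integers $n_{x,1},n_{x,2},n_{x,3}$ which are congruent modulo $q$. Their common residue $S_x\in\mathbb Z_q$ is a Potts spin. The phase volume is the product of Lebesgue and counting measures. Writing $x+i$ for the neighbour of $x$ in direction $i$, put

$$u_{x,i}=n_{x,i}-\theta_{x+i}+\theta_x,\qquad F_{x,ij}=n_{x,i}+n_{x+i,j}-n_{x+j,i}-n_{x,j}.\tag{4}$$

With $K_1=1$ and $K_2=K_3=\kappa/2$, the Hamiltonian is

$$H=\frac12\sum_{x,i}K_iu_{x,i}^2+\frac12\sum_xe^{-2bu_{x,1}}r_x^2+JD,\tag{5}$$

$$D=\sum_{x,i}\mathbf 1\{S_{x+i}\ne S_x\}+\sum_{x,\,i<j}F_{x,ij}^2.\tag{6}$$

The first term is the energy of the Villain model [15]. The second describes oscillators whose stiffness depends on the strain, which is the usual mechanism of thermal expansion. The third penalises Potts domain walls and vortices. The energy is finite and nonnegative for every configuration, and each term involves only the sites of one unit square.

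Let $p(\beta)=\lim N^{-1}\ln Z(\beta)$, where $Z$ is the canonical partition function, and let $\mathcal E(\beta)=-p'(\beta)$. We label all the ensembles by $\beta$ so that they have the energy $\mathcal E(\beta)$ per site.

- The canonical ensemble is Eq. (2). We assign it $\gamma=0$.
- The microcanonical ensemble is Eq. (1) with $E=N\mathcal E(\beta)$ and $1\le\Delta=o(N^{2/3})$. We assign it $\gamma=\infty$.
- For a twice continuously differentiable function $G$ on $[0,\infty)$ with $G''>0$, the intermediate ensemble is

$$\rho\propto\exp\big[-\{\beta-G'(\mathcal E(\beta))\}H-NG(H/N)\big].\tag{7}$$

We assign the last one $\gamma=\frac12G''(\mathcal E(\beta))$. The choice $G(t)=\gamma t^2$ gives Eq. (3), and the polynomial ensembles of [2] are included whenever $G''>0$. Define

$$\nu=\frac{2\gamma b^2}{\beta(\beta^2+2\gamma)},\qquad f=\min\Big\{1,\ \frac1q\Big(1+\frac{\kappa}{1+\nu}\Big)\Big\},\tag{8}$$

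with $\nu=b^2/\beta$ when $\gamma=\infty$. Our observable is the probability $m_L(\beta)$ that $S_0=0$.

**Theorem.** Let $0<\delta<1$ and $\eta(\beta)=\delta e^{-\beta}$. There is a $J_0(q,\kappa,b,\delta)$ such that the following hold for $J\ge J_0$, for $\beta\ge1$, and for each of the above ensembles.

(a) The function $p$ exists, and $\mathcal E$ is locally Lipschitz and strictly decreasing. The energy per site tends to $\mathcal E$ and the entropy per site to $p+\beta\mathcal E$. The relative entropy with respect to the canonical ensemble is $o(N)$.

(b) For every bounded interval $I\subset[1,\infty)$, with $|\cdot|$ denoting length,

$$\liminf_{L}\big|\{\beta\in I:m_L\ge1-\eta\}\big|\ge\int_I(f-\eta)\,d\beta,\tag{9}$$

$$\liminf_{L}\big|\{\beta\in I:m_L\le\eta\}\big|\ge\int_I(1-f-\eta)\,d\beta.\tag{10}$$

(c) If $\kappa\ge q$, the canonical ensemble has $m_L\ge1-\eta$ at every $\beta\in I$ once $L$ is large.

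By (a) the entropy is a differentiable, strictly concave function of the energy in this range, and the ensembles are equivalent both thermodynamically and in the sense of relative entropy. Parts (b) and (c) nevertheless have the following consequences.

**Corollary 1.** Given $0<\delta<1/3$ and $\beta_1>1$, take $\kappa=q\ge1/\delta$, $b^2\ge\beta_1/\delta$ and $J\ge J_0$. For large $L$ the canonical ensemble has $m_L\ge1-\delta$ at every $\beta\in[1,\beta_1]$. The microcanonical ensemble has $m_L\le\delta$ on a fraction at least $1-3\delta-o(1)$ of the corresponding energies.

Thus no adjustment of the canonical temperature within this range removes the disagreement.

**Corollary 2.** Take $\kappa=q-1$ and $J\ge J_0$. For any two constants $0\le\gamma<\gamma'\le\infty$, and almost every sufficiently large $\beta$, the corresponding ensembles satisfy

$$\limsup_L\big[m_L^{\gamma}(\beta)-m_L^{\gamma'}(\beta)\big]\ge1-2\delta e^{-\beta}.$$

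Thus a single Hamiltonian, for instance one with $q=2$ and $\kappa=b=1$, separates every pair of these ensembles.

In the proof $C$ and $c$ denote positive constants depending only on $q,\kappa,b$. We take $\beta\ge1/2$, take $J$ large, and write

$$\epsilon=e^{-\beta J/4}.$$

Any fixed power of $\beta$ times $\epsilon$ is then as small as we please, uniformly in $\beta$. Limits in $L$ are uniform on bounded intervals of $\beta$.

## III. IDENTIFICATION OF WINDING NUMBERS AND DEFECTS

Give bond fields the inner product $(v,v')=\sum K_iv_{x,i}v'_{x,i}$ and the norm $\|v\|$. Use the same weights for vectors in $\mathbb R^3$, so that $|z|^2=\sum K_iz_i^2$. Let $d$ be the lattice gradient or curl, so that $u=n-d\theta$ and $F=dn$.

Put $z_i=L^{-2}\sum_xn_{x,i}$. The substitution $r_x=e^{bu_{x,1}}\tilde r_x$ has Jacobian $\exp[bL^2z_1]$. Call two fields $n$ equivalent if they differ by $q$ times the gradient of an integer function. Summing over an equivalence class and integrating over $\theta$ amounts to integrating $u=n-d\varphi$ over all real gradients $d\varphi$.

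A curl free field is the orthogonal sum of a gradient and a constant field. Let $\Pi$ project onto the orthogonal complement of the curl free fields. The constant part of $n$ is $z/L$, and $\Pi n$ depends only on $F$. Hence

$$H=X+U+\tfrac12L|z|^2,\qquad U=JD+\tfrac12\|\Pi n\|^2.\tag{11}$$

Here $X$ is half the sum of the squares of $2N-1$ Euclidean coordinates, namely the $\tilde r_x$ and the gradient part of $u$. In the canonical ensemble $X$ therefore has the gamma distribution of shape $N-\frac12$ and rate $\beta$. It is independent of the class of $n$, whose weight is proportional to

$$\exp\big[-\beta U-\tfrac12\beta L|y|^2\big],\qquad y=z-(bL/\beta,0,0).\tag{12}$$

In terms of $y$,

$$H=X+U+\frac{Nb^2}{2\beta^2}+\frac b\beta L^2y_1+\frac12L|y|^2.\tag{13}$$

Now let $A=dS$, with values in $\mathbb Z_q$. The pair $(A,F)$ is additive in $n$, determines $U$, and satisfies

$$dA=0,\qquad dF=0,\qquad F_{x,ij}\equiv A_{x,i}-A_{x,j}\pmod q.$$

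Attach $A_{x,i}$ and $F_{x,ij}$ to the site $x$, and call sites adjacent if their maximum norm distance is at most one. Each relation involves mutually adjacent sites, so it holds separately on every connected component of the support of $(A,F)$.

A *defect* $\zeta$ is a nonzero solution of these relations with connected support. Its size $|\zeta|$ is the number of bonds with $A\ne0$ plus $\sum F^2$. At most $C^k$ defects of size $k$ contain a given site. Two defects are *compatible* if their supports contain no adjacent sites, and a defect is *small* if $|\zeta|\le L/10$.

We show in the appendix that a small defect is the pair $(A,F)$ of an allowed field $n_\zeta$ which is supported within distance $C|\zeta|$ of it and satisfies

$$\sum_{x,i}|n_{\zeta,x,i}|\le C|\zeta|^2.\tag{14}$$

Put $P_\zeta=\sum_xn_{\zeta,x}\in\mathbb Z^3$. Both $P_\zeta$ and $\Pi n_\zeta$ change sign under $\zeta\to-\zeta$.

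A field with $A=F=0$ has a constant residue $s$. Its circulations $w_i$ around the three axes satisfy $w_i\equiv sL\pmod q$. Since $L$ is prime to $q$, the classes of such fields are in one to one correspondence with

$$\mathcal W=\{w\in\mathbb Z^3:w_1\equiv w_2\equiv w_3\pmod q\},$$

and $s=0$ exactly when $q$ divides $w_1$.

Subtracting the fields $n_\zeta$, we see that a class with only small defects is specified by a compatible family of small defects and a winding vector $w\in\mathcal W$. For such a class

$$y=a+P/L^2,\qquad a=w-(bL/\beta,0,0),\qquad P=\sum_\zeta P_\zeta.\tag{15}$$

Moreover $S_x=s$ at all but $C\sum|\zeta|^2$ sites.

For any given $(A,F)$ that occurs, with small defects or not, $y$ runs once over a translate of $\mathcal W$. Therefore

$$\sum_{\text{classes with this }(A,F)}\exp\big[-\tfrac12\beta L|y|^2\big]\le C.\tag{16}$$

## IV. FLUCTUATIONS OF THE DEFECT GAS

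Define

$$\Xi(\beta)=\sum e^{-\beta U},\tag{17}$$

where the sum is over compatible families of small defects. Let $\langle\cdot\rangle_0$ be the corresponding average and $\bar U=\langle U\rangle_0$.

The defects interact at long distances through $\|\Pi n\|^2$. We treat this by the Gaussian representation and cluster expansion of Fröhlich and Spencer [16], as also used in [17], and by the convexity of the resulting action, as in [18]. If $\xi$ is a standard Gaussian vector in the range of $\Pi$, then

$$\exp\big[-\tfrac12\beta\|\Pi n\|^2\big]=\mathbb E\exp\big[i\sqrt\beta\,(\xi,n)\big].\tag{18}$$

For fixed $\xi$ the defects interact only through compatibility.

We use the following form of the Kotecký–Preiss theorem [19]. Suppose that activities $\alpha(\zeta)$ satisfy $\sum|\alpha(\zeta')|e^{|\zeta'|}\le|\zeta|$ for every $\zeta$, the sum being over the $\zeta'$ incompatible with $\zeta$. Then the partition function is $\exp\sum_Yc_Y\prod_{\zeta\in Y}\alpha(\zeta)$. Here $Y$ runs over clusters, which are finite multisets of defects connected by incompatibility, and the $c_Y$ are real combinatorial coefficients. The terms containing a given $\zeta$ have absolute sum at most $|\alpha(\zeta)|e^{|\zeta|}$.

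Let $|Y|$, $n_Y$ and $P_Y$ be the sums of $|\zeta|$, $n_\zeta$ and $P_\zeta$ over $Y$. Apply the theorem to $\alpha=e^{-M|\zeta|}$ with a large constant $M$. This gives $\sum_{Y\ni x}|c_Y|e^{-M|Y|}\le1$. For large $J$ the numbers $g_Y=c_Ye^{-\beta J|Y|}$ therefore satisfy

$$\sum_{Y\ni x}|g_Y|\,e^{\beta J|Y|/2}(J|Y|)^9\le\epsilon.\tag{19}$$

By Eq. (14), $(v,n_Y)^2$ is at most $C|Y|^4$ times the sum of $v^2$ over the bonds within distance $C|Y|$ of any site of $Y$. Summing with Eq. (19), we get

$$\sum_Y|g_Y|(v,n_Y)^2\le C\epsilon\|v\|^2.\tag{20}$$

Write $\xi_Y=(\xi,n_Y)$. Pairing $Y$ with $-Y$ gives

$$\Xi=\mathbb E\,e^{W},\qquad W=\sum_Yg_Y\cos(\sqrt\beta\,\xi_Y).\tag{21}$$

In particular $W$ is real and even in $\xi$. Four estimates follow.

**Polarisation.** Multiply each activity by $e^{h\cdot P_\zeta}$, where $h\in\mathbb R^3$ and $|h|\le c\beta J/L$. For small defects Eq. (14) gives $|h\cdot P_\zeta|\le\beta J|\zeta|/2$, so the expansion converges. The real part of $W$ changes by

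$$\sum_Yg_Y\cos(\sqrt\beta\,\xi_Y)\{\cosh(h\cdot P_Y)-1\},$$

which is at most $C\epsilon N|h|^2$ by Eq. (19). Hence

$$\langle e^{h\cdot P}\rangle_0\le\exp[C\epsilon N|h|^2]\qquad\text{for }|h|\le c\beta J/L.\tag{22}$$

It follows that $P$ has mean zero and variance at most $C\epsilon N$.

**Volume of the defects.** Multiply each activity instead by $e^{|\zeta|^2/L}$, which is at most $e^{|\zeta|/10}$. By Eq. (19), $W$ changes by at most $\epsilon N/L$ in modulus. Markov's inequality gives

$$\Big\langle\mathbf 1\Big\{\sum|\zeta|^2\ge2\epsilon N\Big\}\Big\rangle_0\le e^{-\epsilon L^2}.\tag{23}$$

**Energy.** Let $\langle\cdot\rangle_*$ be the average over $\xi$ with density proportional to $\exp[-\|\xi\|^2/2+W]$. By Eq. (20) the Hessian of $W$ has norm at most $C\beta\epsilon\le1/2$. The Brascamp–Lieb inequality [20] states that a density $e^{-V}$ with $\operatorname{Hess}V\ge1/2$ satisfies $\operatorname{Var}\phi\le2\langle\|\nabla\phi\|^2\rangle$. Since $\langle\xi_Y\rangle_*=0$, it gives $\langle\xi_Y^2\rangle_*\le C|Y|^4$. With $B_Y=J|Y|+|\xi_Y|$ we obtain

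$$\sum_Y|g_Y|\langle B_Y^2\rangle_*\le C\epsilon N.$$

Direct differentiation of Eq. (21) gives $|\partial_\beta^2W|\le C\sum|g_Y|B_Y^2$, and

$$|(\nabla\partial_\beta W,v)|\le C\sqrt\beta\sum_Y|g_Y|B_Y|(v,n_Y)|.$$

By the Schwarz inequality and Eq. (20), $\|\nabla\partial_\beta W\|^2\le C\beta\epsilon\sum|g_Y|B_Y^2$. Applying the Brascamp–Lieb inequality once more,

$$0\le\partial_\beta^2\ln\Xi=\langle\partial_\beta^2W\rangle_*+\operatorname{Var}_*(\partial_\beta W)\le C\epsilon N.\tag{24}$$

The lower bound holds because $\partial_\beta^2\ln\Xi$ is the variance of $U$.

**Large defects.** Fix the nonempty family of large defects of a configuration, of total size $k$. The small defects can be any compatible family avoiding it. Use Eq. (18) and sum over them. The factor contributed to Eq. (18) by the large defects has modulus one. The avoidance removes from $W$ only clusters containing one of at most $27k$ sites, and so changes it by at most $27\epsilon k\le k$ in modulus.

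By Eq. (16), the total weight (12) of these classes is at most $C\,\Xi\,e^{-(\beta J-1)k}$. Summing over the families of large defects, we find for large $L$ that their total weight divided by $\Xi$ is at most

$$C\Big\{\exp\Big[N\sum_{k>L/10}C^ke^{-(\beta J-1)k}\Big]-1\Big\}\le e^{-\beta JL/20}.\tag{25}$$

## V. EVALUATION OF THERMODYNAMIC QUANTITIES

Section III gives, with a factor $c_L$ independent of $\beta$,

$$Z=c_L\,\beta^{1/2-N}e^{Nb^2/2\beta}\,\Xi\,\mathcal Y,\qquad e^{-C\beta L}\le\mathcal Y\le C.\tag{26}$$

Here $\mathcal Y$ is the sum of the weights (12) divided by $\Xi$. The upper bound follows from Eqs. (16) and (25). The lower bound follows from Jensen's inequality and Eq. (22), on keeping one $w$ with $|a|\le C$.

The limit $p$ exists, as shown in the appendix, and $\mathcal Y$ does not contribute to it. Define the smooth finite size energy

$$E_L(\beta)=-\partial_\beta\ln(Z/\mathcal Y)=\frac{N-\frac12}{\beta}+\frac{Nb^2}{2\beta^2}+\bar U.\tag{27}$$

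By Eq. (24),

$$0\le-\frac{E_L'}N-\frac{1-1/(2N)}{\beta^2}-\frac{b^2}{\beta^3}\le C\epsilon.\tag{28}$$

Thus $N^{-1}\ln(Z/\mathcal Y)$ is convex, with second derivative locally bounded uniformly in $L$. It follows that $p$ is differentiable and that $E_L/N\to\mathcal E$ locally uniformly. Also $\mathcal E$ is locally Lipschitz, and $-\mathcal E'$ lies between $\beta^{-2}+b^2\beta^{-3}$ and that quantity plus $C\epsilon$ almost everywhere. This proves the first sentence of (a).

We next refer each ensemble to a canonical one at an inverse temperature $\beta_L$. In the canonical case $\beta_L=\beta$. In the microcanonical and intermediate cases it is defined respectively by

$$E_L(\beta_L)=N\mathcal E(\beta),\qquad\beta_L-G'(E_L(\beta_L)/N)=\beta-G'(\mathcal E(\beta)).$$

The left sides are strictly monotone and converge after normalisation. Hence $\beta_L$ exists for large $L$ and tends to $\beta$ locally uniformly. It is a locally Lipschitz function of $\beta$. Differentiating and using Eq. (28), we have almost everywhere

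$$d\beta_L/d\beta=1+O(\beta^2\epsilon)+o(1).\tag{29}$$

From here through Eq. (36) we write $\beta$ for $\beta_L$. This changes $\nu$ only by $o(1)$. Each density has the form

$$\rho\propto e^{-\beta H}\,\omega(H-E_L),\qquad0\le\omega\le1.\tag{30}$$

The canonical ensemble has $\omega=1$ and the microcanonical one has $\omega(t)=\mathbf 1\{|t|\le\Delta\}$. The intermediate ensemble has

$$\omega(t)=\exp\big[-N\{G(\bar e+t/N)-G(\bar e)-G'(\bar e)t/N\}\big],\qquad\bar e=E_L/N,$$

extended by zero for $t<-E_L$.

Let $\psi(t)$ be the average of $\omega(X-\bar X+t)$ over the gamma variable $X$, whose mean is $\bar X$. Define $\lambda\in[0,\beta^2]$ by $1/\lambda=1/(2\gamma)+1/\beta^2$, so that $\nu=\lambda b^2/\beta^3$. We claim that

$$\psi(t)\le\exp\Big[-\frac{\tau t}L+\frac{\tau^2L}{2\lambda}+o(L)\Big]\qquad\text{for all }t\text{ and bounded }\tau,\tag{31}$$

$$\psi(t)\ge\exp\Big[-\frac{\lambda t^2}{2N}-o(L)\Big]\qquad\text{for }t=O(L^2).\tag{32}$$

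In the canonical case $\psi=1$, and we use Eq. (31) only with $\tau=0$, omitting its second term.

In the other cases we have

$$\omega(t)\le\exp[-\tau t/L+\tau^2L/(4\gamma)+o(L)].$$

For the microcanonical ensemble this holds because $\Delta=o(L^2)$. For the intermediate ensemble, $\ln\omega(t)+\tau t/L$ is concave and has its maximum at $t/N=O(1/L)$, where Taylor's formula applies. The gamma distribution gives $\exp[\tau^2L/(2\beta^2)+O(1)]$ for the average of $e^{-\tau(X-\bar X)/L}$. This proves Eq. (31).

By Stirling's formula, the density of $X-\bar X$ at a point $t'=O(L^2)$ is $\exp[-\beta^2t'^2/(2N)+O(\ln L)]$. Keep only the points within distance one of $t'=-\lambda t/\beta^2$. There $\omega=1$ in the microcanonical case, and $\ln\omega=-\lambda^2t^2/(4\gamma N)+o(L)$ in the intermediate case. This proves Eq. (32).

## VI. SELECTION OF THE PHASE

By Eqs. (12), (13) and (30), the weight of the classes with only small defects and winding vector $w$, divided by $\Xi$, is

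$$\Omega_w=\Big\langle e^{-\beta L|y|^2/2}\,\psi\Big(U-\bar U+\frac b\beta L^2y_1+\frac12L|y|^2\Big)\Big\rangle_0,\tag{33}$$

with $y$ given by Eq. (15). Introduce

$$Q(a)=(1+\nu)a_1^2+\frac\kappa2(a_2^2+a_3^2).\tag{34}$$

Taking $w_2=w_3=0$ shows that the minimum of $Q(a)$ over $w\in\mathcal W$ is at most $Q_0=(1+2b^2)q^2/4$. Put $R^2=3(Q_0+1)$. We claim that for $|a|\le R$

$$e^{-\frac12\beta LQ(a)-o(L)}\le\Omega_w\le e^{-\frac12\beta L\{Q(a)-C\beta\epsilon\}+o(L)}.\tag{35}$$

For the lower bound, Eqs. (22) and (24) show that $|P|$ and $|U-\bar U|$ are both below $L^{7/4}$ with probability at least one half. On this event $y=a+o(1)$, and the argument of $\psi$ is $(b/\beta)a_1L^2+o(L^2)$. Eq. (32) gives the bound.

For the upper bound use Eq. (31) with $\tau=\lambda ba_1/\beta$, which satisfies $|\tau|\le C\beta$. The coefficient of $|y|^2$ in the exponent becomes $-(\beta L+\tau)/2$, which is negative. We may therefore insert $|y|^2\ge|a|^2+2(a,P)/L^2$ and obtain

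$$\Omega_w\le e^{-\frac12\beta LQ(a)+o(L)}\big\langle e^{-h\cdot P-\tau(U-\bar U)/L}\big\rangle_0,$$

with a vector $h$ satisfying $|h|\le C\beta/L$. For large $J$, the vector $2h$ lies in the range of Eq. (22). By the Schwarz inequality and Eqs. (22) and (24), the last average is at most $\exp[C\beta^2\epsilon L]$. This proves Eq. (35).

The largest $\Omega_w$ is thus at least $\exp[-\frac12\beta LQ_0-o(L)]$. Three contributions are negligible in comparison.

1. For $|a|>R$ use $\psi\le1$ and $|y|^2\ge2R(a,y)/|a|-R^2$. Eq. (22) gives $\Omega_w\le\exp[-\beta L(R|a|-R^2/2)+C\beta^2\epsilon L]$. The sum over these $w$ is at most $e^{-\beta LR^2/3}$ for large $L$.
2. Classes with a large defect have weight at most $e^{-\beta JL/20}$, by Eq. (25). We take $J\ge20Q_0$.
3. Classes with only small defects and $\sum|\zeta|^2\ge2\epsilon N$ have weight at most $Ce^{-\epsilon L^2}$, by Eqs. (16) and (23).

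Consequently, with probability tending to one, $Q(a)$ is within $C\beta\epsilon$ of its minimum and $S_x=s$ at all but $C\epsilon N$ sites.

It remains to minimise $Q$. Let $t\in[0,q/2]$ be the distance from $bL/\beta$ to $q\mathbb Z$. Among the vectors with $s=0$ the minimum is $(1+\nu)t^2$. Among those for which $w_1$ is at distance $k\ge1$ from $q\mathbb Z$, it is $(1+\nu)(k-t)^2+\kappa k^2$. Therefore

$$\min_{s\ne0}Q-\min_{s=0}Q=2(1+\nu)\min_{1\le k\le q/2}k(kt_*-t),\qquad t_*=\frac12\Big(1+\frac\kappa{1+\nu}\Big).\tag{36}$$

This is at least $2(t_*-t)$ when $t<t_*$, and at most $-2(t-t_*)$ when $t>t_*$.

By translation invariance, $m_L$ is the mean fraction of sites with $S_x=0$. Restoring the distinction between $\beta$ and $\beta_L$, and putting $t_L=\operatorname{dist}(bL/\beta_L,q\mathbb Z)$, we have proved that

$$m_L\ge1-C\epsilon-o(1)\quad\text{if }t_L<t_*-C\beta\epsilon,\qquad m_L\le C\epsilon+o(1)\quad\text{if }t_L>t_*+C\beta\epsilon.\tag{37}$$

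In the canonical ensemble with $\kappa\ge q$ we have $t_*\ge(q+1)/2$, so the first alternative always holds. This proves (c), provided $J_0$ is so large that $C\beta^2\epsilon\le\eta/2$ for all $\beta\ge1$.

As $\beta_L$ ranges over an interval, $bL/\beta_L$ becomes uniformly distributed modulo $q$. By Eq. (29), passing from $\beta_L$ to $\beta$ changes lengths by a factor $1+O(\beta^2\epsilon)+o(1)$. Divide $I$ into short intervals on which $t_*$ and $\epsilon$ are nearly constant. The two alternatives of Eq. (37) then occupy the fractions $\min\{1,2t_*/q\}=f$ and $1-f$, up to errors $C\beta^2\epsilon$. This proves (b).

To complete (a), note that the canonical average of $\omega$ at $\beta_L$ is at least $\max_w\Omega_w/\mathcal Y\ge e^{-C\beta L}$. So $\rho$ is at most $e^{C\beta L}$ times the canonical density at $\beta_L$. Since $p$ is differentiable, Chernoff's bound makes deviations of $H/N$ from $\mathcal E(\beta)$ exponentially small in $N$ under that density, with an exponential tail. Hence $H/N\to\mathcal E(\beta)$ in the mean under $\rho$. If $\rho_\beta$ is the canonical density at $\beta$, then

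$$\ln(\rho/\rho_\beta)\le(\beta-\beta_L)H+o(N).$$

The relative entropy, being nonnegative, is therefore $o(N)$. The entropy equals $\ln Z+\beta\langle H\rangle$ minus the relative entropy. The theorem is proved.

For Corollary 1, the microcanonical value of $f$ is at most $1/q+\beta/b^2\le2\delta$. Apply (c) and Eq. (10). Since Eq. (10) holds on every subinterval, it also holds with the weight $|\mathcal E'|$, which gives the statement for energies.

For Corollary 2, $\kappa=q-1$ gives

$$f^\gamma-f^{\gamma'}=\Big(1-\frac1q\Big)\frac{\nu'-\nu}{(1+\nu)(1+\nu')}.$$

This is at least a positive multiple of $\beta^{-3}$, and so exceeds $2\eta$ for large $\beta$. Let $\mathcal C_L$ be the set on which $m_L^\gamma\ge1-\eta$ and $m_L^{\gamma'}\le\eta$. Eqs. (9) and (10) give

$$\liminf_L|\mathcal C_L\cap I|\ge\int_I(f^\gamma-f^{\gamma'}-2\eta)\,d\beta$$

for every bounded interval $I$. By Fatou's lemma the same lower bound holds for the set of $\beta$ belonging to infinitely many $\mathcal C_L$. That set has positive lower density at every sufficiently large $\beta$, so by Lebesgue's density theorem it contains almost all of them.

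## VII. CONCLUSION

We have proved that the canonical, intermediate and microcanonical ensembles of a finite range system can give different local expectations at almost every low temperature, although their thermodynamics is identical.

The reason can be read from Eq. (13). Neighbouring winding sectors differ in energy by about $L^2$, far more than the thermal width $L^{3/2}$. The canonical ensemble jumps over these gaps, whereas an ensemble that restricts the energy must pay for remaining in them. This price is the term $\nu a_1^2$ in Eq. (34). It contributes only an amount of order $L$ to the entropy, but it decides the winding number and with it the Potts phase.

Some exceptional energies are unavoidable in Corollary 1, because the canonical ensemble is a mixture of energy shells. These energies move with $L$. Wherever $\eta<f<1-\eta$, the density argument above shows that $m_L$ fails to converge for almost every $\beta$. This resembles the chaotic size dependence of disordered systems [21], although there is no disorder here.

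Our model has unbounded spins and periodic boundary conditions, and we have made no claim about it for $\beta<1$. Whether the same phenomenon occurs with finitely many states per site remains open.

## APPENDIX

**The field of a small defect.** A small defect $(A,F)$ of size $k$ lies in the interior of a cube of side $k+4<L$, which we regard as a subset of $\mathbb Z^3$. Since $dA=0$ and the exterior of the cube is connected, $A=dS$ for a function $S$ vanishing outside the cube. If $S_x\ne0$, the line through $x$ in direction 1 contains a bond with $A\ne0$. There are at most $k$ such lines, so $S$ is nonzero at no more than $Ck^2$ sites.

Let $n^0_{x,i}\in\{0,\dots,q-1\}$ represent $S_x$ for each $i$. The curl of $n^0$ is bounded, is nonzero on at most $Ck$ plaquettes, and is congruent to $F$ modulo $q$. Hence $F'=(F-dn^0)/q$ is integer valued, with $dF'=0$ and $\sum|F'|\le Ck$.

On the dual lattice $F'$ is a sum of closed loops of total length $\sum|F'|$. A loop of length $\ell$ in the cube bounds a surface in the cube of area at most $Ck\ell$. Thus $F'=dn^1$ for an integer field $n^1$ in the cube with $\sum|n^1|\le Ck^2$. The field $n_\zeta=n^0+qn^1$ has the required properties.

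Finally, $n_\zeta+n_{-\zeta}$ is curl free and supported in the cube. It is therefore the gradient of a function vanishing outside the cube, and both its sum and its projection by $\Pi$ are zero.

**Existence of $p$.** Here constants may depend on $\beta$ and $J$. Integrating over $r$ and completing the square gives $Z=(2\pi/\beta)^{N/2}e^{Nb^2/2\beta}Z'_L$. The factor $Z'_L$ is the integral of $e^{-\beta H'}$ over $\theta$ and $n$, where

$$H'=\tfrac12\|u-(b/\beta,0,0)\|^2+JD.$$

Keeping only $n=0$ gives $Z'_L\ge e^{-CN}$. Dropping $JD$ and summing over each $n_{x,i}$ separately gives $\int e^{-\beta H'/2}\le e^{CN}$. Jensen's inequality then gives $\langle H'\rangle\le CN$, and translation invariance gives $\langle n_{x,i}^2\rangle\le C$.

For $\ell<L$, place $\lfloor L/\ell\rfloor^3$ disjoint cubes of side $\ell$ in the periodic cube of side $L$. Give them independent copies of the Gibbs distribution of $H'$ on the periodic cube of side $\ell$. At the remaining sites take $n=0$ and $\theta$ uniform. Entropies add. The energy differs from the sum of the periodic energies in $O(N/\ell+\ell L^2)$ terms, each of bounded mean. The Gibbs variational inequality gives

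$$L^{-3}\ln Z'_L\ge\ell^{-3}\ln Z'_\ell-C/\ell-C\ell/L.$$

Letting $L\to\infty$ and then $\ell\to\infty$ shows that the lower limit of $L^{-3}\ln Z'_L$ is at least its upper limit. Hence $p$ exists.
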